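\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ai}{\operatorname{Ai}}
\begin{document}

\centerline{\Large\bf The Parameter Range of the Kresch-Tamvakis Inequality}
\bigskip
\centerline{\large Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
We extend the Kresch-Tamvakis inequality, proved by Caughman and Terada, to a three-parameter family of Racah polynomials.

\medskip\noindent
{\bf Theorem}: Let $a,b,c>-1$. The inequality
\[
\left|{}_4F_3\left[\begin{matrix}-i,\ i+a+b+1,\ -j,\ j+a+c+1\\ a+1,\ D+a+b+c+2,\ -D\end{matrix};1\right]\right|\le1\qquad(0\le i,j\le D)
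\]
holds for all sufficiently large $D$ if and only if $a\ge\max(b,c,-\frac13)$. It holds for every $D$ if $a\ge\max(b,c,0)$.

\medskip\noindent
The Kresch-Tamvakis case is $a=b=c=0$. The proof uses Dougall's sum, a discrete form of Sonin's method, and the Airy function.
\end{abstract}

\section{Introduction}

Kresch and Tamvakis \cite[Conjecture~2]{KT} conjectured that a certain terminating ${}_4F_3$ series is bounded by $1$, and Caughman and Terada \cite{CT} proved this in 2023. That series belongs to a three-parameter family. We ask which members of the family obey the same bound.

Write $(x)_n=x(x+1)\cdots(x+n-1)$. Fix real numbers $a,b,c>-1$ and a positive integer $D$. For $0\le i,j\le D$ define
\begin{equation}\label{udef}
u_{i,j}=\sum_{n=0}^{\min(i,j)}\frac{(-i)_n\,(i+a+b+1)_n\,(-j)_n\,(j+a+c+1)_n}{n!\,(a+1)_n\,(D+a+b+c+2)_n\,(-D)_n},
\qquad K_D(a,b,c)=\max_{i,j}|u_{i,j}|.
\end{equation}
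Since $u_{0,j}=1$, we always have $K_D\ge1$.

\begin{theorem}[Caughman and Terada \cite{CT}]\label{thm:CT}
$K_D(0,0,0)=1$ for all $D$.
\end{theorem}

\begin{note}
The $u_{i,j}$ are the values of the Racah polynomials \cite[\S9.2]{KLS} with
$(\alpha,\beta,\gamma,\delta)=(a,b,-D-1,D+a+c+1)$. Up to normalization, they connect two bases of orthogonal polynomials for the weight $x^ay^b(1-x-y)^c$ on a triangle \cite{Dunkl}. The case $(a,b,c)=(q-2,0,0)$ occurs in the MacWilliams transform for permutation-invariant qudit codes \cite{Teix}.
\end{note}

We next review earlier work. Special cases of Theorem~\ref{thm:CT} appear in \cite{KT} and \cite{IS}, and related identities in \cite{Mishev}. The proof in \cite{CT} writes the linearization coefficients as squares of Racah coefficients and applies the Perron-Frobenius theorem. For general parameters, the closest results known to us concern two limits of (\ref{udef}). The Jacobi polynomials $P_n^{(a,b)}$ are bounded on $[-1,1]$ by their value at $1$ when $a\ge\max(b,-\frac12)$ \cite[Thm.~7.32.1]{Szego}. The Laguerre functions $e^{-x/2}L_m^{(a)}(x)$ are bounded on $[0,\infty)$ by their value at $0$ when $a\ge0$; see \cite[(7.21.3)]{Szego} for $a=0$. We recall seeing an extension of this last fact to $a\ge-\frac13$ attributed to Askey, but we could not confirm the reference. The value $-\frac13$ also arises for the Laguerre translation operator \cite{SST}.

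Here is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ such that the following hold for all $a,b,c>-1$.
\begin{enumerate}
\item[(i)] If $a\ge\max(b,c,0)$, then $K_D(a,b,c)=1$ for every $D\ge1$.
\item[(ii)] If $a\ge\max(b,c,-\frac13)$, then $K_D(a,b,c)=1$ for every $D\ge D_0$.
\item[(iii)] If $a<\max(b,c,-\frac13)$, then $K_D(a,b,c)\to\infty$ as $D\to\infty$.
\end{enumerate}
\end{theorem}

So for large $D$ the range of the inequality is exactly $a\ge\max(b,c,-\frac13)$, and outside this range no constant can replace $1$. For $a\ge0$, the inequality holds for all $D$ exactly when $a\ge\max(b,c)$.

\begin{note}
One case is left open. We expect that $D_0=1$ works, but we have not proved this, and we do not compute $D_0$. What remains is the range $-\frac13\le a<0$ for the finitely many $D<D_0$.
\end{note}

Our approach does not use Theorem~\ref{thm:CT}. An averaging formula, in the spirit of the projection formulas of Gasper \cite{Gasper} and Rahman \cite{Rahman}, reduces (i) and (ii) to $a=b=c$. A discrete version of Sonin's method \cite[\S7.31]{Szego} handles the indices near $0$. For $a\ge0$, orthogonality handles the rest. For $a<0$, the critical indices lie near a turning point. There the $u_{i,j}$ resemble an Airy function, as Ponzano and Regge \cite{PR} observed for $6j$ symbols, and this is the source of the value $-\frac13$.

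Section 2 collects facts about the $u_{i,j}$, and Section 3 gives the averaging formula. Section 4 develops Sonin's method for $a=b=c$. Section 5 treats $a\ge0$, and Sections 6 and 7 treat $-\frac13\le a\le0$. Section 8 completes the proof.

We write $f\asymp g$ if $f/g$ lies between two positive constants. All implied constants are uniform for $(a,b,c)$ in a compact subset of $(-1,\infty)^3$.

\section{Some Racah polynomials}

\begin{definition}
Let $t=a+c$, $M=D+a+b+c+2$, and
\[
\Lambda=DM,\qquad\lambda_i=i(i+a+b+1),\qquad\lambda_j^*=j(j+t+1),\qquad z_{i,j}=\Lambda-\lambda_i-\lambda_j^*.
\]
Let $B_0=(a+1)\Lambda/(t+2)$ and $C_0=0$. For $1\le j\le D$ let
\[
B_j=\frac{(j+t+1)(j+a+1)(D-j)(j+M)}{(2j+t+1)(2j+t+2)},\qquad
C_j=\frac{j(j+c)(D-j+b+1)(D+j+t+1)}{(2j+t)(2j+t+1)}.
\]
These scalars are positive, except that $B_D=C_0=0$. Define
$(\cL f)_j=B_j(f_{j+1}-f_j)+C_j(f_{j-1}-f_j)$.
Interchanging $a$ and $c$ gives $\tilde B_j,\tilde C_j,\tilde\cL$.
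\end{definition}

The difference equation of the Racah polynomials \cite[\S9.2]{KLS} reads
\begin{equation}\label{rec}
B_j(u_{i,j+1}-u_{i,j})+C_j(u_{i,j-1}-u_{i,j})=-\lambda_iu_{i,j}.
\end{equation}
Interchanging $b$ and $c$ transposes the matrix $(u_{i,j})$. The Pfaff-Saalsch\"utz sum \cite[\S2.2]{Bailey} gives
\begin{equation}\label{edge}
u_{i,D}=(-1)^i\,\frac{(b+1)_i}{(a+1)_i}\prod_{l=0}^{i-1}\frac{D+c-l}{M+l}.
\end{equation}

\begin{definition}
For $0\le j\le D$ define
\[
\Omega_j=(2j+t+1)\,\frac{\Gamma(j+t+1)\,\Gamma(D-j+b+1)\,\Gamma(M+j)\,D!}{j!\,(D-j)!\,\Gamma(D+j+t+2)\,\Gamma(b+1)\,\Gamma(M)},
\]
where $(t+1)\Gamma(t+1)$ means $\Gamma(t+2)$.
\end{definition}

By Stirling's formula,
\begin{equation}\label{size}
\Omega_j\asymp(j+1)^{t+1}(D-j+1)^bD^{-t-1}.
\end{equation}
For $g=0$, the next lemma is a form of Racah's sum rule.

\begin{lemma}\label{lem:sum}
Fix $i$. For any scalars $g_0,\dots,g_D$, put $r_j=1-z_{i,j}g_j-(\tilde\cL g)_j$. Then
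\[
\sum_{j=0}^D(-1)^{D-i-j}\,\Omega_j\,u_{i,j}\,r_j=\frac{(b+1)_i}{(a+1)_i}.
\]
\end{lemma}

\begin{proof}
Put
\[
y_{i,j}=(-1)^{i+j}\frac{(a+1)_i(a+1)_j}{(b+1)_i(c+1)_j}\,u_{i,j},\qquad\pi_j=\frac{(c+1)_j}{(a+1)_j}\,\Omega_j.
\]
From the definitions, $B_j+C_j+\tilde B_j+\tilde C_j=\Lambda-\lambda_j^*$. So (\ref{rec}) becomes $\tilde\cL y=-zy$ in the variable $j$. Also $\pi_j\tilde B_j=\pi_{j+1}\tilde C_{j+1}$, so $\tilde\cL$ is self-adjoint for the weights $\pi_j$. Hence
\[
\sum_j\pi_jy_{i,j}\bigl(z_{i,j}g_j+(\tilde\cL g)_j\bigr)=0.
\]
It remains to show that $\Sigma_i=\sum_j\pi_jy_{i,j}$ equals $(-1)^D$.

Let $\tilde\cL'$ be $\tilde\cL$ with $b,c$ interchanged. By transposition, $\tilde\cL'y=-zy$ in the variable $i$. Thus $\tilde\cL'\Sigma=0$, by the last display with $g=1$. This gives $\Sigma_0=\Sigma_1=\cdots=\Sigma_D$ in turn. Finally $\Omega_0=(b+1)_D/(t+2)_D$, and the well-poised ${}_4F_3(-1)$ sum \cite[\S4.4]{Bailey} gives
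\[
\frac{\Sigma_0}{\Omega_0}=\sum_j(-1)^j\frac{(2j+t+1)(t+1)_j(-D)_j(M)_j}{(t+1)\,j!\,(D+t+2)_j(-D-b)_j}=\frac{(t+2)_D}{(-D-b)_D}=\frac{(-1)^D}{\Omega_0}.\qedhere
\]
\end{proof}

We now choose $g$ so that $r_j$ is concentrated near the turning point $z_{i,j}=0$.

\begin{lemma}\label{lem:test}
Assume $\lambda_i\ge\Lambda/9$. Put $\Delta=\Lambda-\lambda_i$, $Z=(\lambda_i\Delta)^{1/3}$, $z_j=z_{i,j}$, and $g_j=z_j/(z_j^2+Z^2)$. Then
\[
\tilde\cL z=O(D^2),\qquad r_j=O\bigl(Z^2/(z_j^2+Z^2)\bigr).
\]
\end{lemma}

\begin{proof}
The case $i=1$ of (\ref{rec}), with $a,c$ interchanged, says that $\tilde\cL\lambda^*=(c+1)\Lambda-(b+c+2)\lambda^*$. This gives the first estimate.

Since $\Delta\ge(c+1)D$, we have $D=O(Z)$. Next, $\tilde B_j,\tilde C_j=O(D^2)$ and $z_{j\pm1}-z_j=O(j+1)=O(Z)$. Also $(j+1)^2=O(\Delta+|z_j|)$. Therefore
\[
\tilde B_j(z_{j+1}-z_j)^2+\tilde C_j(z_{j-1}-z_j)^2=O\bigl(Z^2(Z+|z_j|)\bigr).
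\]
The $n$th derivative of $z/(z^2+Z^2)$ is $O((|z|+Z)^{-n-1})$ for $n=1,2$. By Taylor's theorem, $(\tilde\cL g)_j=O(Z^2/(z_j^2+Z^2))$. Since $1-z_jg_j=Z^2/(z_j^2+Z^2)$, the result follows.
\end{proof}

\section{An averaging formula}

In this section we lower $b$ and $c$ at the cost of raising $D$.

\begin{proposition}\label{prop:avg}
Let $\mu>0$ and $1\le i\le D$. There exist $p_n>0$ with $\sum_{n\ge0}p_n=1$ such that
\[
u_{i,j}(a,b,c;D)=\sum_{n\ge0}p_n\,u_{i,j}(a,b+\mu,c;D+n)\qquad(0\le j\le D).
\]
\end{proposition}

\begin{proof}
Dougall's sum \cite[\S4.4]{Bailey} states that for $1+x-r-s-v>0$,
\[
\sum_{n\ge0}\frac{(x+2n)(x)_n(r)_n(s)_n(v)_n}{x\,n!\,(1+x-r)_n(1+x-s)_n(1+x-v)_n}
=\frac{\Gamma(1+x-r)\Gamma(1+x-s)\Gamma(1+x-v)\Gamma(1+x-r-s-v)}{\Gamma(1+x)\Gamma(1+x-r-s)\Gamma(1+x-r-v)\Gamma(1+x-s-v)}.
\]
Put $A=i+a+b+1>0$. For $0\le l\le i$ take
\[
x=D+M+\mu,\qquad r=\mu,\qquad s=D+1-l,\qquad v=M-A=D+c+1-i>0.
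\]
Then $1+x-r-s-v=A+l>0$. For $l=0$ all terms are positive, and we let $p_n$ be the $n$th term divided by the sum. Passing from $0$ to $l$ multiplies the $n$th term and the sum by, respectively,
\[
\frac{(-D)_l(M+\mu)_l}{(-D-n)_l(M+\mu+n)_l},\qquad\frac{(M+\mu)_l(A)_l}{(M)_l(A+\mu)_l}.
\]
Therefore
\[
\sum_np_n\frac{(A+\mu)_l}{(M+\mu+n)_l(-D-n)_l}=\frac{(A)_l}{(M)_l(-D)_l}.
\]
Apply this to each term of (\ref{udef}).
\end{proof}

\begin{corollary}\label{cor:red}
If $a\ge\max(b,c)$, then $K_D(a,b,c)\le\sup_{D'\ge D}K_{D'}(a,a,a)$.
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:avg} to raise $b$ to $a$. Then transpose, and do the same for $c$.
\end{proof}

\section{The self-dual case}

Throughout Sections 4, 5 and 7 we assume $a=b=c\ge-\frac13$. Then $u_{i,j}=u_{j,i}$, $\lambda_j^*=\lambda_j$ and $\tilde\cL=\cL$. By (\ref{edge}), $|u_{i,D}|\le1$.

\begin{definition}
Let $\rho=2a+1$, $k_j=2j+\rho$, $\beta_j=(\Lambda-\lambda_j)/2$, and
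\begin{align*}
G_j&=(D-j+1)(D+j+3a+1)=\Lambda-(j-1)(j+3a+1),\\
G_j'&=(D-j+a+1)(D+j+2a+1)=G_j+2a(j+a).
\end{align*}
\end{definition}

With this notation,
\begin{equation}\label{BC}
B_{j-1}=\frac{(j+2a)G_j}{2k_{j-1}},\quad C_j=\frac{jG_j'}{2k_j},\quad B_j+C_j=\beta_j,\quad k_j(B_j-C_j)=\rho\beta_j-(a+1)\lambda_j.
\end{equation}
Define $U_{i,j}=\sqrt{\Omega_i\Omega_j}\,u_{i,j}$ and $H_j=\sqrt{B_{j-1}C_j}$, with $H_0=H_{D+1}=0$. Since $\Omega_jB_j=\Omega_{j+1}C_{j+1}$, equation (\ref{rec}) becomes
\begin{equation}\label{recU}
H_{j+1}U_{i,j+1}+H_jU_{i,j-1}=(\beta_j-\lambda_i)U_{i,j}.
\end{equation}

\begin{lemma}\label{lem:orth}
The symmetric matrix $U$ is orthogonal.
\end{lemma}

\begin{proof}
By (\ref{recU}) the rows of $U$ are eigenvectors of a symmetric matrix, for distinct eigenvalues. So $U^2$ is diagonal. It commutes with $U$, and row $0$ of $U$ has no zero entry, so $U^2$ is scalar. By Lemma~\ref{lem:sum}, the vector with entries $(-1)^j\sqrt{\Omega_j}$ is an eigenvector of $U$ with eigenvalue $(-1)^D$. Thus $U^2=I$.
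\end{proof}

Our version of Sonin's method uses the following scalars. For $1\le j<D$ define
\[
P_0=1,\qquad P_j=1-\frac{C_j}{B_{j-1}}P_{j-1},\qquad\phi_j=k_j(2P_j-1).
\]

\begin{lemma}\label{lem:phi}
Assume $1\le j<D$ and $3\lambda_j\le\Lambda$. If $a\ge0$, then $0\le\phi_j\le\rho$. If $a\le0$, then $\rho\le\phi_j\le\rho+8\lambda_j/(3\Lambda)$.
\end{lemma}

\begin{proof}
Write $P_j=(1-d_j)(j+\rho)/k_j$ and $\epsilon_j=2a(j+a)/G_j$. By (\ref{BC}),
\[
d_0=0,\qquad d_j=\frac j{j+\rho}\bigl(\epsilon_j-(1+\epsilon_j)d_{j-1}\bigr),\qquad\phi_j=\rho-2(j+\rho)d_j.
\]
We claim that $d_j$ lies between $0$ and $j\epsilon_j/(j+\rho)$. This follows by induction, provided that for $j\ge2$,
\[
(1+\epsilon_j)\,\frac{j-1}{j+2a}\,|\epsilon_{j-1}|\le|\epsilon_j|.
\]
For $a\le0$ this holds because $0<1+\epsilon_j\le1$ and $|\epsilon_j|$ increases with $j$. For $a>0$ it reads
\[
\left(\frac{j-1}{j+2a}\cdot\frac{D-j+a+1}{D-j+2}\right)\left(\frac{j+a-1}{j+a}\cdot\frac{D+j+2a+1}{D+j+3a}\right)\le1.
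\]
The second factor is at most $1$. So is the first, since $3\lambda_j\le\Lambda$ forces $j\le2D/3$. This proves the claim, so $\phi_j$ lies between $\rho$ and $\rho-2j\epsilon_j$.

Note that $G_j\ge\Lambda-j(j+3a+2)$. For $a\ge0$ this gives $G_j\ge3\lambda_j-j(j+3a+2)\ge2j(j+a)$, so $2j\epsilon_j\le2a<\rho$. For $a\le0$ it gives $G_j\ge\Lambda-\frac32\lambda_j\ge\Lambda/2$, so $2j|\epsilon_j|\le8\lambda_j/(3\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:left}
We have $|u_{i,p}|\le1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $a\ge0$, \ $3\lambda_p\le\Lambda$, \ and \ $(a+1)\lambda_p\le\rho z_{i,p}$;
\item[(ii)] $a\le0$ \ and \ $7\lambda_p\le z_{i,p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $i,p\ge1$, and we abbreviate $u_j=u_{i,j}$. The hypotheses persist when $p$ is replaced by any $j<p$. We first show that for $1\le j<p$,
\begin{equation}\label{sonin}
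\rho\beta_j-(a+1)\lambda_j+(\beta_j-\lambda_i)\phi_j\ge0.
\end{equation}
Suppose $\lambda_i\le\beta_j$. Since $\phi_j\ge0$, it is enough that $\rho\beta_j\ge(a+1)\lambda_j$. This holds because $\beta_j\ge\lambda_j$ in case (i), and $\beta_j\ge\frac72\lambda_j$ in case (ii). Suppose $\lambda_i>\beta_j$. Then $0<\lambda_i-\beta_j=\beta_j-z_{i,j}\le\Lambda/2$. By Lemma~\ref{lem:phi}, the left side of (\ref{sonin}) is at least $\rho z_{i,j}-(a+1)\lambda_j$ in case (i), and at least $\frac13z_{i,j}-\frac73\lambda_j$ in case (ii). This proves (\ref{sonin}).

Put $\gamma_j=1-\lambda_iP_j/B_j$. Then $B_j\gamma_j+C_j\gamma_{j-1}=\beta_j-\lambda_i$. Using (\ref{BC}), we find that
\[
B_j^2(1-\gamma_j^2)-C_j^2(1-\gamma_{j-1}^2)
\]
is $\lambda_i/k_j$ times the left side of (\ref{sonin}), and so is nonnegative. Since $\gamma_0=1-2\lambda_i/\Lambda$ lies in $(-1,1)$, we get $|\gamma_j|<1$ for $0\le j<p$. Define
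\[
S_j=\frac{u_j^2-2\gamma_ju_ju_{j+1}+u_{j+1}^2}{1-\gamma_j^2}.
\]
By (\ref{rec}), the scalar $\xi=B_j(u_{j+1}-\gamma_ju_j)$ equals $-C_j(u_{j-1}-\gamma_{j-1}u_j)$. Hence
\[
S_j=u_j^2+\frac{\xi^2}{B_j^2(1-\gamma_j^2)}\le u_j^2+\frac{\xi^2}{C_j^2(1-\gamma_{j-1}^2)}=S_{j-1}.
\]
Also $u_1=\gamma_0u_0$, so $S_0=1$. Thus $u_p^2\le S_{p-1}\le1$.
\end{proof}

\section{The inequality for $a\ge0$}

In this section $a\ge0$ and $N=D+\rho$. For the indices not covered by Proposition~\ref{prop:left}, we show that $U_{i,p}^2\le k_ik_p/N^2\le\Omega_i\Omega_p$.

\begin{lemma}\label{lem:gamma}
If $1\le j\le D$ and $(j-1)^2\ge(\frac a2+\frac34)(D+2-3j)$, then $\Omega_j\ge k_j/N$.
\end{lemma}

\begin{proof}
Put $n=D-j$ and $T=D+2-3j$. Then
\[
\frac{N\Omega_j}{k_j}=\binom Dj\frac{(a+1)_n\,(D+3a+2)_j}{(j+2a+1)_n\,(D+2a+2)_j}\ge e^{\varphi(a)},\qquad
\varphi(s)=\sum_{l=1}^n\log\frac{(j+l)(s+l)}{l\,(j+2s+l)}.
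\]
Note that $\varphi(0)=0$. For $x\ge1$ we have $\log\frac{x+3/4}{x-1/4}\le\frac1x\le\log\frac{x+1/2}{x-1/2}$. So with $\sigma=s+\frac34$,
\[
\varphi'(s)\ge\log\frac{(\sigma+n)(j-1+2\sigma)^2}{\sigma(D-1+2\sigma)^2}
=\log\left(1+\frac{n\bigl((j-1)^2-\sigma T\bigr)}{\sigma(D-1+2\sigma)^2}\right).
\]
If $T\le0$ we are done. Otherwise put $\sigma_0=(j-1)^2/T$ and $\kappa(\sigma)=nT/(D-1+2\sigma)^2$. The function $\kappa$ is decreasing, and $0<\kappa<1$ since $T\le n\le D-1$. By the concavity of $\log$,
\[
\varphi'(s)\ge\log\bigl(1-\kappa(\sigma)+\kappa(\sigma)\sigma_0/\sigma\bigr)\ge\kappa(\sigma)\log(\sigma_0/\sigma)\ge\kappa(\sigma_0)\log(\sigma_0/\sigma).
\]
Integrating and using Jensen's inequality, $\varphi(a)\ge a\kappa(\sigma_0)\log\bigl(\sigma_0/(\frac a2+\frac34)\bigr)\ge0$.
\end{proof}

\begin{lemma}\label{lem:CD}
If $1\le i,j<D$ and $\lambda_i\ge\beta_j$, then
\[
(\lambda_i-\beta_j)\,U_{i,j}^2\le\frac{H_i(k_i-1)k_j}{k_j^2-1}.
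\]
\end{lemma}

\begin{proof}
Put $\Pi_n(r,s)=\sum_{l\le n}U_{r,l}U_{s,l}$. For $r\ne s$ the complementary sum is $-\Pi_n(r,s)$. So $|\Pi_n(r,s)|\le\frac12$ by the Cauchy-Schwarz inequality.

For $1\le l\le D$ let $\delta_l=U_{i-1,l-1}U_{i,l}-U_{i-1,l}U_{i,l-1}$. Note that $\lambda_l-\lambda_{l-1}=k_l-1$. The Christoffel-Darboux formula for (\ref{recU}), applied once in each index, gives
\[
(k_i-1)\,|\Pi_{l-1}(i-1,i)|=H_l|\delta_l|,\qquad(k_l-1)\,|\Pi_{i-1}(l-1,l)|=H_i|\delta_l|.
\]
Hence $H_l|\Pi_{i-1}(l-1,l)|\le H_i(k_i-1)/(2(k_l-1))$. By (\ref{recU}) and Lemma~\ref{lem:orth},
\[
\sum_{l\ge i}(\lambda_l-\beta_j)U_{l,j}^2=H_j\Pi_{i-1}(j-1,j)+H_{j+1}\Pi_{i-1}(j,j+1).
\]
Every term on the left is nonnegative, and $k_{j+1}-1=k_j+1$. The result follows.
\end{proof}

\begin{proposition}\label{prop:pos}
For $a\ge0$ and $D\ge1$ we have $K_D(a,a,a)=1$.
\end{proposition}

\begin{proof}
It suffices to bound $u_{i,p}$ for $1\le p\le i\le D-1$, when the hypothesis of Proposition~\ref{prop:left}(i) fails. Put $T=D+2-3p$. The hypothesis of Lemma~\ref{lem:gamma} passes from $p$ to $i$. So it is enough to prove
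\begin{equation}\label{goal}
(p-1)^2\ge(\tfrac a2+\tfrac34)T,\qquad U_{i,p}^2\le k_ik_p/N^2.
\end{equation}

{\bf Case $3\lambda_p>\Lambda$.} Here $k_p^2=4\lambda_p+\rho^2>N^2$. Thus $2p>D$ and $T\le0$. Since $U_{i,p}^2\le1$, we get (\ref{goal}).

{\bf Case $(a+1)\lambda_p>\rho z$, where $z=z_{i,p}$.} Put $\Delta=\Lambda-\lambda_i$. Then
\begin{equation}\label{zone}
(3a+2)\lambda_p>\rho\Delta,\qquad\Delta\ge(a+3)D+2a,\qquad\Delta<2\lambda_p,\qquad z<\lambda_p.
\end{equation}
Put $d=i-p$ and $e=i+p-D$. We have $z=2ip+(a+1)D-e(2D+e+\rho)$ and $z<p^2+(a+1)p$. Therefore
\begin{equation}\label{ed}
e(2D+e+\rho)>p(2d+p)+\tfrac12\rho d.
\end{equation}
In particular $e\ge1$, so $p\ge2$. The first two inequalities in (\ref{zone}) give
$(3a+2)p^2>\rho\bigl((a+3)T+7p-6\bigr)$.
If $T>0$, then $2p^2>(a+3)T+7p-6$, and so $(p-1)^2>\frac12(a+3)T$. This proves the first half of (\ref{goal}).

For the second half we may assume $k_ik_p<N^2$, that is, $4ip<D^2-2\rho e$. Then
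$d^2=(D+e)^2-4ip>e(2D+e+\rho)$.
By (\ref{ed}), $d>2p+\rho/2$. Hence $N<d+2p+\rho<3d$, and
\[
\lambda_i-\beta_p=\tfrac12(\lambda_i-z)>\tfrac12(\lambda_i-\lambda_p)=\tfrac12d(N+e)>N^2/6.
\]
Next, $4i(i+2a)\le(k_i-1)^2$, and $(k_i-1)^4\le k_i^3(k_i-2)$ since $k_i\ge3$. So (\ref{BC}) gives
\[
4H_i\,\frac{k_i-1}{k_i}\le\sqrt{G_iG_i'}\le\frac{G_i+G_i'}2=\Delta+i+1+a^2+3a.
\]
By (\ref{zone}) and $D\ge2$, we have $i+1\le D\le\frac13\Delta-\frac43a$. So the last display is at most
$\frac83(\lambda_p+a^2+a)=\frac23(k_p^2-1)$. Lemma~\ref{lem:CD} now gives $U_{i,p}^2\le k_ik_p/N^2$.
\end{proof}

\section{An inequality for Laguerre polynomials}

We need a strict form of the Laguerre inequality from the introduction. We claim no novelty for the statement, and we include a proof.

\begin{proposition}\label{prop:lag}
For $a\ge-\frac13$, $m\ge0$ and $x>0$ we have $e^{-x/2}|L_m^{(a)}(x)|<L_m^{(a)}(0)$.
\end{proposition}

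\begin{proof}
The polynomial $L_m^{(a)}=\sum_l\frac{(a+1/3)_{m-l}}{(m-l)!}L_l^{(-1/3)}$ has nonnegative coefficients in this expansion. So we may assume $a=-\frac13$, and also $m\ge1$. Put
\[
y=(-1)^me^{-x/2}L_m^{(a)}(x)/L_m^{(a)}(0),\qquad\nu=4m+\tfrac43,\qquad z=(\nu-x)/4.
\]
The differential equation and the Laplace transform of the Laguerre polynomials give
\begin{equation}\label{lagode}
(x^{2/3}y')'=-x^{-1/3}zy,\qquad\int_0^\infty x^{-1/3}y\,dx=2^{2/3}\Gamma(\tfrac23).
\end{equation}
Let $x_0$ be the largest zero of $y'$. On $[x_0,\infty)$ the function $y$ is positive and decreasing. By (\ref{lagode}), $z$ changes sign there, so $x_0<\nu$.

On $(0,\nu)$ consider Sonin's function $S=y^2+xy'^2/z$. We have $S(0)=1$ and $S'=-(x^{2/3}y')^2Q'/Q^2$, where $Q=x^{1/3}z$. So $S$ is strictly decreasing on $(0,\nu/4]$ and increasing on $[\nu/4,\nu)$. If the proposition fails, then it follows that $x_0>\nu/4\ge\frac43$ and $y(x_0)=\max|y|\ge1$. Assume this, and put $f=y/y(x_0)$.

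Let $\psi=x^{2/3}/(4z^2)$, which increases on $[0,\nu)$. Integrating by parts twice,
\[
\int_0^{x_0}x^{-1/3}f\,dx=\int_0^{x_0}\psi f'\,dx=\int_0^{x_0}\psi'(1-f)\,dx\ge0.
\]
So $I=\int_{x_0}^\infty x^{-1/3}f\,dx$ satisfies $I^3\le4\Gamma(\frac23)^3<10$.

On $[x_0,\infty)$ use the variable $\mu=\int_{x_0}^xs^{-1/3}f(s)\,ds$, which runs from $0$ to $I$. The function $V=-x^{1/3}f'$ vanishes at both ends, and $\int V\,d\mu=\frac12$. By (\ref{lagode}), $V_\mu=x^{-1/3}(z+f'/(3f))$ and $zf+\frac23f'=-xf''$. Therefore
\[
\int_0^IV_\mu^2\,d\mu=-\int_{x_0}^\infty zf''\,dx+\frac19\int_{x_0}^\infty\frac{f'^2}{xf}\,dx\le\frac14+\frac1{18x_0}\le\frac7{24}.
\]
Here we used $0\le-f'/f\le\frac12$, which holds because the zeros of $L_m^{(a)}$ are real and less than $x_0$. Now
\[
\frac14=\left(\int_0^I(I/2-\mu)V_\mu\,d\mu\right)^2\le\frac{I^3}{12}\cdot\frac7{24}.
\]
Thus $I^3\ge72/7>10$, a contradiction.
\end{proof}

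\section{The inequality for $-\frac13\le a\le0$}

We begin with a second Sonin function. Fix $i\ge1$. Put
\[
\Delta=\Lambda-\lambda_i,\qquad\ell=(i+a)(i+a+1),\qquad\Lambda_1=\Lambda+(a+1)\rho,\qquad w_j=U_{i,j}/\sqrt{k_j}.
\]
For $-1\le j<D$ write $n=j+a+1$, and define
\[
h_j=\tfrac12\sqrt{(n^2-a^2)G_{j+1}G'_{j+1}},\qquad\eta_j=\tfrac n2(\Lambda_1-a^2-n^2)-n(\lambda_i+a),\qquad q_j=h_j^2-\eta_j^2.
\]
For $j\ge0$, $h_j^2$ is the product of $k_jB_j$ and $k_{j+1}C_{j+1}$. These two scalars have sum $n(\Lambda_1-a^2-n^2)$ and difference $a(\Lambda_1-2n^2)$. This yields the following polynomial identities:
\begin{gather}
q_j=\ell n^2(\Lambda_1-\lambda_i-a-n^2)-\tfrac14a^2\Lambda_1^2,\label{q}\\
q_j-q_{j-1}=\ell k_j(\Delta-2\lambda_j),\qquad\eta_j+\eta_{j-1}=k_j(\beta_j-\lambda_i).\label{dq}
\end{gather}

\begin{lemma}\label{lem:energy}
For $0\le j<D$ let $E_j=q_jw_j^2+(h_jw_{j+1}-\eta_jw_j)^2$. Then $E_j\le\ell\Delta$. Moreover, if $j\ge1$ and $0<q_j\le q_{j-1}$, then $E_{j-1}/q_{j-1}\le E_j/q_j$.
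\end{lemma}

\begin{proof}
By (\ref{recU}) and (\ref{dq}), the scalar $\xi=h_jw_{j+1}-\eta_jw_j$ equals $\eta_{j-1}w_j-h_{j-1}w_{j-1}$. The form $E_j$ is symmetric in $w_j,w_{j+1}$. Hence
\[
E_j=q_jw_j^2+\xi^2,\qquad E_{j-1}=q_{j-1}w_j^2+\xi^2,
\]
where $E_{-1}=0$ since $h_{-1}=0$. This gives the second assertion. It also gives $E_j=\ell\sum_{l\le j}(\Delta-2\lambda_l)U_{i,l}^2\le\ell\Delta$.
\end{proof}

We use the following facts about the Airy function \cite[Ch.~9]{DLMF}. The solutions of $f''=\tau f$ that are bounded on $\mathbb R$ are the multiples of $\Ai$. We have $\max|\Ai|<0.54$, and $\int_{-\infty}^\infty\Ai=1$ as an improper integral. As $T\to\infty$, $\Ai(-T)=O(T^{-1/4})$ and $\Ai'(-T)=O(T^{1/4})$.

\begin{proposition}\label{prop:neg}
There exists $D_0$ such that $K_D(a,a,a)=1$ whenever $D\ge D_0$ and $-\frac13\le a\le0$.
\end{proposition}

\begin{proof}
Suppose not. Then along some sequence $D\to\infty$ there exist $a\in[-\frac13,0]$ and $1\le p\le i\le D-1$ with
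$K=|u_{i,p}|=K_D(a,a,a)>1$.
We pass to subsequences freely, and we assume that $a$ converges. Write $m=D-i$ and $z_j=z_{i,j}=\Delta-\lambda_j$.

Since $|u_{i,p}|$ is maximal, (\ref{rec}) gives $|\beta_p-\lambda_i|\le\beta_p$, so $z_p\ge0$. By Proposition~\ref{prop:left}(ii), $z_p<7\lambda_p$. Consequently
\begin{equation}\label{scales}
\Delta/8<\lambda_p\le\Delta,\qquad\lambda_p\le\Lambda/2,\qquad\lambda_i>\Lambda/9,\qquad\Delta\asymp mD.
\end{equation}

{\bf Case $m$ is constant.} We may assume that $2\lambda_p/D\to x\in(0,\infty)$. By (\ref{edge}), $(-1)^pu_{D,p}\to e^{-x/2}$. For fixed $l$ we have $2B_{D-l}/D\to l$ and $2C_{D-l}/D\to l+a+1$. So the recurrence (\ref{rec}) in the first index tends to
\[
(l+a+1)(v_{l+1}-v_l)+l(v_{l-1}-v_l)=-xv_l,
\]
where $v_l=\lim(-1)^pu_{D-l,p}$ and $a$ now denotes its limit. This is the recurrence of $L_l^{(a)}(x)/L_l^{(a)}(0)$. By Proposition~\ref{prop:lag}, $\lim K=|v_m|<1$, a contradiction.

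{\bf Case $m\to\infty$.} We proceed in four steps. Put $s_j=\Omega_j/k_j$.

{\it Step 1: $z_p=o(\Delta)$.} Suppose instead that $z_p\asymp\Delta$. By (\ref{q}) and (\ref{scales}), $q_p\asymp m^2D^4$. So Lemma~\ref{lem:energy} gives $w_p^2=O(1/(mD))$. By (\ref{size}), $\Omega_i\asymp m^a$ and $s_p\asymp m^a/D$. Hence $K^2=w_p^2/(\Omega_is_p)=O(m^{-2a-1})\to0$, a contradiction.

{\it Step 2: the Airy limit.} Put
\[
Z=(\lambda_i\Delta)^{1/3},\qquad\tau_j=-z_j/Z,\qquad\theta=2\sqrt\Delta/Z,\qquad y_j=(-1)^{D-i-j}u_{i,j}/K.
\]
Then $Z\asymp m^{1/3}D$, so $D=o(Z)$, $Z=o(\Delta)$ and $\theta\to0$. Also $\tau_0\to-\infty$ and $\tau_D\to\infty$. For any indices $j$ with $z_j=o(\Delta)$, Stirling's formula and (\ref{BC}) give
\begin{equation}\label{local}
k_j\sim2\sqrt\Delta,\quad\tau_{j+1}-\tau_j\sim\theta,\quad B_j\sim C_j\sim\frac{\lambda_i}4=\frac Z{\theta^2},\quad s_j\sim s:=\frac{Z^{3a}}{\Gamma(a+1)D^{3a+1}}.
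\end{equation}
Let $F_j=\theta\Omega_jB_j(y_{j+1}-y_j)/(Z\Omega_p)$. Recall that $\cL y=-zy$. So on bounded ranges of $\tau_j$ we have, uniformly,
\[
F_j=(1+o(1))\frac{y_{j+1}-y_j}{\tau_{j+1}-\tau_j},\qquad F_j-F_{j-1}=(1+o(1))\,\theta\tau_jy_j.
\]
Since $|y_j|\le1$, the $F_j$ are locally bounded. By the Arzel\`a-Ascoli theorem we may assume that $y_j$ and $F_j$, as functions of $\tau_j$, converge locally uniformly to $f$ and $f'$, where $f''=\tau f$ and $|f|\le1$. Thus $f=A\Ai$ for a constant $A$.

{\it Step 3: $\tau_p$ is bounded.} Suppose instead that $\tau_p\to-\infty$. Fix $T>0$ and choose $l>p$ with $\tau_l\to-T$. By (\ref{q}), $q_l\sim TZ^4>0$. For $p\le j\le l$ we have $\lambda_j\sim\Delta$, so $q_j$ decreases by (\ref{dq}). By Lemma~\ref{lem:energy},
\begin{equation}\label{chain}
w_p^2\le\frac{E_p}{q_p}\le\frac{E_l}{q_l}=w_l^2+\frac{\bigl(h_l(w_{l+1}+w_l)-(h_l+\eta_l)w_l\bigr)^2}{q_l}.
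\end{equation}
Here $h_l\sim-\eta_l\sim\frac12\lambda_i\sqrt\Delta$. So $h_l^2/q_l\sim1/(T\theta^2)$ and $(h_l+\eta_l)^2/q_l=q_l/(h_l-\eta_l)^2\to0$. Also
\[
w_j=(-1)^{D-i-j}K\sqrt{\Omega_is_j}\,y_j,\qquad\frac{s_{l+1}}{s_l}=\frac{k_lB_l}{k_{l+1}C_{l+1}}=1+O(\Delta^{-1/2})=1+o(\theta).
\]
Divide (\ref{chain}) by $w_p^2$ and pass to the limit. We obtain $1\le f(-T)^2+f'(-T)^2/T$, which is false for large $T$. So $\tau_p$ is bounded. Since $|y_p|=1$, it follows that $\max|f|=1$ and $|A|>1/0.54$.

{\it Step 4: the size of $K$.} Take $g$ as in Lemma~\ref{lem:test}. Then $g_j=-W(\tau_j)/Z$, where $W(\tau)=\tau/(1+\tau^2)$. By Lemma~\ref{lem:sum},
\[
1/K=\sum_j\Omega_jy_jr_j,\qquad r_j=O\bigl(1/(1+\tau_j^2)\bigr).
\]
By (\ref{local}), Taylor's theorem and $\cL z=o(Z^2)$, the $r_j$ converge locally uniformly to $1-\tau W+W''$.

For $|z_j|>\Delta/16$ we have $|z_j|\asymp\lambda_j+\Delta$. By (\ref{size}), these terms contribute
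\[
O\Bigl(Z^2\sum_j\Omega_j(\lambda_j+\Delta)^{-2}\Bigr)=O\bigl(Z^2\Delta^{a-1}D^{-a-1}\bigr)=O(sZ\cdot Z/\Delta)=o(sZ).
\]
For $|z_j|\le\Delta/16$ we have $\Omega_j\asymp sZ\theta$ and $\tau_{j+1}-\tau_j\asymp\theta$. Moreover $\Omega_j\sim sZ\theta$ when $\tau_j$ is bounded. By dominated convergence and integration by parts,
\[
\frac1{KsZ}\longrightarrow A\int_{-\infty}^\infty\Ai(\tau)\,(1-\tau W+W'')\,d\tau=A.
\]
Since $a\ge-\frac13$ and $Z/D\to\infty$, for large $D$ we have
\[
sZ=\frac{(Z/D)^{3a+1}}{\Gamma(a+1)}\ge\frac1{\Gamma(2/3)}.
\]
Therefore $\limsup K\le0.54\,\Gamma(\frac23)<0.74$. This contradicts $K>1$.
\end{proof}

\section{Proof of the main theorem}

We return to arbitrary $a,b,c>-1$. It remains to show that the conditions on the parameters are necessary.

\begin{proposition}\label{prop:nec}
The following hold.
\begin{enumerate}
\item[(i)] If $a<\max(b,c)$, then $K_D(a,b,c)\to\infty$.
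\item[(ii)] There exists $\kappa=\kappa(a,b,c)>0$ such that $K_D(a,b,c)\ge\kappa D^{-a-1/3}$ for all large $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By transposition we may assume $b>a$. For each fixed $i$, (\ref{edge}) gives $\liminf K_D\ge(b+1)_i/(a+1)_i$. The right side is unbounded in $i$.

(ii) Apply Lemmas~\ref{lem:sum} and~\ref{lem:test} with $i=\lfloor D/2\rfloor$. Then $Z\asymp D^{4/3}$, and
\[
D^{b-a}\asymp\frac{(b+1)_i}{(a+1)_i}\le K_D\sum_j\Omega_j|r_j|.
\]
As a function of $j$, $z_j$ vanishes at a real number $j_*\sim\sqrt3D/2$. For $0.8D\le j\le0.9D$ we have $|z_j|\asymp D|j-j_*|$ and $\Omega_j\asymp D^b$. These $j$ contribute $O(D^{b+1/3})$ to the sum. For the other $j$ we have $r_j=O(D^{-4/3})$, while $\sum_j\Omega_j=O(D^{b+1})$ by (\ref{size}). Hence $D^{b-a}=O(K_DD^{b+1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Corollary~\ref{cor:red} and Proposition~\ref{prop:pos}. Part (ii) follows from part (i), Corollary~\ref{cor:red} and Proposition~\ref{prop:neg}. Part (iii) follows from Proposition~\ref{prop:nec}.
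\end{proof}

\begin{thebibliography}{99}
\bibitem{Bailey} W.~N. Bailey, \emph{Generalized Hypergeometric Series}, Cambridge University Press, 1935.
\bibitem{CT} J.~S. Caughman and T.~S. Terada, Proof of the Kresch-Tamvakis conjecture, arXiv preprint, September 2023.
\bibitem{Dunkl} C.~F. Dunkl, Orthogonal polynomials with symmetry of order three, \emph{Canad. J. Math.} 36 (1984), 685--717.
\bibitem{Gasper} G. Gasper, Projection formulas for orthogonal polynomials of a discrete variable, \emph{J. Math. Anal. Appl.} 45 (1974), 176--198.
\bibitem{IS} M.~E.~H. Ismail and P. Simeonov, Inequalities and asymptotics for a terminating ${}_4F_3$ series, \emph{Illinois J. Math.} 51 (2007), 861--881.
\bibitem{KLS} R. Koekoek, P.~A. Lesky and R.~F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{KT} A. Kresch and H. Tamvakis, Standard conjectures for the arithmetic Grassmannian $G(2,N)$ and Racah polynomials, \emph{Duke Math. J.} 110 (2001), 359--376.
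\bibitem{Mishev} I.~D. Mishev, A relation for a class of Racah polynomials, arXiv:1412.7115.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.
\bibitem{PR} G. Ponzano and T. Regge, Semiclassical limit of Racah coefficients, in \emph{Spectroscopic and Group Theoretical Methods in Physics}, North-Holland, 1968, 1--58.
\bibitem{Rahman} M. Rahman, A projection formula for the Askey-Wilson polynomials and an application, \emph{Proc. Amer. Math. Soc.} 103 (1988), 1099--1107.
\bibitem{SST} H. Sharma, A. Sikora and S. Thangavelu, Bochner-Riesz means for Laguerre expansions, arXiv:2611.01221.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{Teix} I. Teixeira, Orthogonal polynomials and the MacWilliams transform for permutation-invariant qudit codes, arXiv:2605.15372.
\end{thebibliography}

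\end{document}
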